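\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[title]{appendix}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\T}{\mathbb T^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Freezing and regularization of weak solutions to the compressible Euler equations with time-dependent over-damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the isentropic Euler equations on the torus $\T$ with damping $-\frac{\mu}{(1+t)^\lambda}\rho u$ in the range $\lambda<-1$, where the total diffusion time is finite and the gas need not return to equilibrium. We treat all finite-energy weak solutions that satisfy the energy inequality. They may be large and unbounded, and may contain shocks and vacuum. We prove that every such solution freezes: its density converges strongly to a limit $\rho_\infty$, at the optimal rate $(1+t)^{1+\lambda}$ in the Wasserstein distance. The main result is that the frozen state is regular, however rough the solution is at finite times. For $n\le4$, $\rho_\infty$ is H\"older continuous, and it is $C^\infty$ unless it vanishes somewhere. In every dimension, $\rho_\infty$ is $C^\infty$ if the initial energy is close to that of the equilibrium. The results also cover friction coefficients that blow up at a finite time, and then the regularization takes place in finite time. The proof combines a second-order inequality for the Wasserstein distance with an iteration over the remaining diffusion time.
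\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Modeling equations and research background}

Consider the compressible Euler equations with time-dependent damping
\begin{equation}\label{euler}
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho u)=0,\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla p(\rho)=-b(t)\rho u,\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),
\end{cases}
\end{equation}
on $\T=\mathbb R^n/\mathbb Z^n$, $n\ge1$. The pressure is $p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$, and the mass is normalized by $\int\rho_0=1$. The model coefficient is $b(t)=\mu(1+t)^{-\lambda}$ with $\mu>0$.

The basic question about \eqref{euler} is how the size of the damping determines the final state of the gas. For constant damping, small smooth solutions are global and obey Darcy's law at large times \cite{HL,STW}. For $\lambda>1$ the damping is too weak to prevent singularities, and $\lambda=1$ is critical \cite{HY}. Ji and Mei \cite{JM1,JM2} found the optimal decay rates of small smooth solutions in $\mathbb R^n$ for $-1<\lambda<1$. They showed that stronger damping gives slower decay, and that for $\lambda=-1$ and $n\ge7$ the decay of the density is only logarithmic. Crin-Barat, Shou and Zhu \cite{CSZ} recently obtained small global strong solutions for increasing damping coefficients, and the logarithmic rate in all dimensions. For large weak solutions in one dimension, convergence to Barenblatt profiles is proved in \cite{HPW,GHW}.

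All these asymptotic results concern the case $\int_0^\infty dt/b(t)=\infty$. Darcy's law then has infinite time to act, and it drives the gas to an explicit profile. The remaining range $\lambda<-1$ is different, because this integral is finite and may be arbitrarily small. For the linear damped wave equation, Wirth \cite{Wirth} showed that solutions then converge to a limit which is in general not zero and is very regular. Small solutions of semilinear wave equations in this range were studied in \cite{IW}. To our knowledge, nothing has been proved about the limit of large solutions of \eqref{euler}.

There is little reason to expect a regular limit for the nonlinear problem. The system is hyperbolic at every finite time, so friction weakens a shock without smoothing it. In several dimensions, weak solutions of the Euler equations can be non-unique and highly oscillatory \cite{DLS}, and the energy gives no pointwise bound. Moreover, the limit is a large unknown function, so there is no profile to perturb around. Stronger friction might simply freeze the singularities in place.

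We prove that this does not happen. In the physical dimensions, every finite-energy weak solution with $\lambda<-1$ freezes into a H\"older continuous density, and vacuum is the only obstruction to its being $C^\infty$.

\subsection{Transformation of equations and notations}

We allow a general coefficient $b$ on an interval $[0,T_*)$, $0<T_*\le\infty$. Put
\[
\eps(t):=\frac1{b(t)},\qquad \sigma(t):=\int_t^{T_*}\eps(t')\,dt'.
\]
Thus $\eps$ is the relaxation time and $\sigma$ is the remaining diffusion time. Throughout, $b$ is positive, continuous and nondecreasing, and
\begin{equation}\label{B}
\sigma(0)<\infty,\qquad \eps(t)\le A\,\sigma(t)^\beta\quad\text{for some }A>0\text{ and }\beta>\tfrac12 .
\end{equation}
For $b=\mu(1+t)^{-\lambda}$ with $\lambda<-1$, this holds with $\beta=\frac{\lambda}{1+\lambda}>1$. For $b=\mu(T_*-t)^{-k}$ with $T_*<\infty$ and $k>1$, it holds with $\beta=\frac k{k+1}$.

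It is convenient to modify the clock slightly. Define
\[
w(t):=\int_t^{T_*}\exp\Big(-\int_t^{t'}b\Big)dt',\qquad s(t):=\int_t^{T_*}w(t')\,dt'.
\]
Since $b$ is nondecreasing, $w\le\eps$ and $w'=bw-1\le0$. Hence $\sigma-s=-\int_t^{T_*}\eps w'\le\eps^2$, and
\begin{equation}\label{clock}
s\le\sigma\le s+\eps^2,\qquad s\approx\sigma,\qquad w\le\eps\lesssim s^\beta,\qquad (y+wy')'=w(y''+by')
\end{equation}
for any function $y(t)$.

Let $h(\rho)=p(\rho)/(\gamma-1)$, and write
\[
H(\rho):=\int h(\rho),\qquad D(t):=\int\rho|u|^2,\qquad E(t):=\tfrac12D(t)+H(\rho(t)).
\]
An \emph{admissible weak solution} is a distributional solution of \eqref{euler} with $\rho\ge0$ and $E(0)<\infty$, such that $(\rho,\rho u)$ is weakly continuous in time with values in $L^\gamma\times L^{2\gamma/(\gamma+1)}$ and
\begin{equation}\label{energy}
E(t)+\int_{t'}^tbD\le E(t')\qquad\text{for all }t\in(t',T_*).
\end{equation}
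We require \eqref{energy} for $t'=0$ and for almost every $t'$, and we call these times \emph{regular}. No local entropy inequality is assumed.

For smooth positive solutions $(\bar\rho,\bar u)$ we use $\varpi=\frac{\gamma-1}2$ and $c=\bar\rho^{\varpi}/\varpi$. This gives the symmetric system
\begin{equation}\label{sym}
\partial_tc+\bar u\cdot\nabla c+\varpi c\,\nabla\cdot\bar u=0,\qquad
\partial_t\bar u+\bar u\cdot\nabla\bar u+\varpi c\nabla c+b\bar u=0,
\end{equation}
in which $\varpi c\nabla c=\nabla h'(\bar\rho)$. Here ``smooth'' means $C^1$ in $t$ with values in $C^\infty(\T)$. Given such a solution, we set
\begin{gather*}
H(\rho|\bar\rho):=\int\big[h(\rho)-h(\bar\rho)-h'(\bar\rho)(\rho-\bar\rho)\big],\qquad
\cD:=\int\rho|u-\bar u|^2,\\
\cE:=\tfrac12\cD+H(\rho|\bar\rho),\qquad G:=\|\nabla\bar u\|_\infty,\qquad Q:=\|\nabla^2h'(\bar\rho)\|_\infty .
\end{gather*}

{\bf Notations.} A \emph{density} is a nonnegative function on $\T$ with integral $1$, and $W$ is the quadratic Wasserstein distance between densities. Matrices carry the operator norm. We fix a smooth radial probability density $\chi$ supported in the unit ball, and put $\chi_\ell=\ell^{-n}\chi(\cdot/\ell)$. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. Unless stated otherwise, constants depend only on $n,\gamma,b$ and an upper bound for $E(0)$.

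\subsection{Main results}

In the following theorems, $b$ satisfies \eqref{B} and $(\rho,u)$ is any admissible weak solution.

\begin{theorem}[Optimal freezing rate and Darcy's law]\label{th1}
For every $n\ge1$, $\rho(t)$ converges strongly in $L^\gamma$ to a density $\rho_\infty$ as $t\to T_*$, and
\begin{equation}\label{rates}
W(\rho(t),\rho_\infty)+|E(t)-H(\rho_\infty)|+D(t)+\int_t^{T_*}bD\lesssim\sigma(t).
\end{equation}
Moreover, $\int|\nabla p(\rho_\infty)|^2/\rho_\infty\lesssim1$, and in the sense of distributions
\begin{equation}\label{darcy}
\frac1{\sigma(t)}\int_t^{T_*}\rho u\,dt'\to-\nabla p(\rho_\infty),\qquad
\frac{\rho_\infty-\rho(t)}{\sigma(t)}\to\Delta p(\rho_\infty).
\end{equation}
If $\rho_\infty\not\equiv1$, then $W(\rho(t),\rho_\infty)\approx\sigma(t)$ near $T_*$, with constants depending on the solution. We have $\rho_\infty\not\equiv1$ whenever $W^2(\rho_0,1)>\sigma(0)\,(E(0)-H(1))$.
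\end{theorem}

\begin{theorem}[H\"older continuity of the frozen state]\label{th2}
If $n<4\beta$, then $\|\rho_\infty\|_{C^{\alpha_0}(\T)}\le C$. The constants $\alpha_0>0$ and $C$ depend only on $n,\gamma,b$ and an upper bound for $E(0)$.
\end{theorem}

\begin{theorem}[Smoothness of the frozen state]\label{th3}
Assume one of the following:
\begin{itemize}
\item[(i)] $n<4\beta$ and $\min\rho_\infty>0$;
\item[(ii)] $n\ge1$ and $E(0)-H(1)\le\delta_0$, where $\delta_0=\delta_0(n,\gamma,b)>0$ is small.
\end{itemize}
Then $\rho_\infty$ is positive and belongs to $C^\infty(\T)$.
\end{theorem}

Condition (i) concerns only the limit, and (ii) concerns only the energy. In both cases the solution may contain vacuum and unbounded densities at finite times. For the model coefficient we obtain the following counterpart of the rates in \cite{JM2}.

\begin{corollary}\label{cor}
Let $b=\mu(1+t)^{-\lambda}$ with $\mu>0$ and $\lambda<-1$. Suppose that $n\le4$, or that $n\ge5$ and $\lambda>-\frac n{n-4}$. Then every admissible weak solution freezes to a H\"older continuous density $\rho_\infty$. Either $\rho_\infty$ vanishes somewhere, or $\rho_\infty\in C^\infty(\T)$ and
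\begin{equation}\label{profile}
\begin{aligned}
\Big\|\rho(t)-\rho_\infty+\frac{(1+t)^{1+\lambda}}{\mu|1+\lambda|}\Delta p(\rho_\infty)\Big\|_{L^\gamma}&=o\big((1+t)^{1+\lambda}\big),\\
\Big\|\sqrt\rho\Big(u+\frac{(1+t)^\lambda}{\mu}\nabla h'(\rho_\infty)\Big)\Big\|_{L^2}&=o\big((1+t)^{\lambda}\big).
\end{aligned}
\end{equation}
Under condition (ii) of Theorem \ref{th3}, the second alternative holds for all $n\ge1$ and all $\lambda<-1$.
\end{corollary}

\begin{remark}
For $b=\mu(T_*-t)^{-k}$, the limit $\rho_\infty$ is the density at the finite time $T_*$. Theorem \ref{th2} applies for $k>1$ if $n\le2$, and for $k>3$ if $n=3$. Theorem \ref{th3}(ii) applies for all $k>1$ and all $n$. The borderline $k=1$ corresponds to $\beta=\frac12$. There the linearized equations are solved by Bessel functions and gain only $\mu/2$ derivatives at time $T_*$.
\end{remark}

\begin{remark}
Vacuum is a real obstruction to smoothness. Following Liu \cite{Liu}, let $h'(\rho_0)=\frac\kappa2(\frac1{16}-|x|^2)_+$, with $\kappa$ fixed by the mass, and put
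\[
\rho=a^{-n}\rho_0(x/a),\quad u=\frac{a'}ax,\quad a''+ba'=\kappa a^{-n(\gamma-1)-1},\quad a(0)=1,\ a'(0)=0 .
\]
By \eqref{clock}, $1\le a\le1+\kappa\sigma(0)$. If $\kappa\sigma(0)<1$, the support stays in one period cell and this is an admissible weak solution. Its frozen state vanishes like the power $1/(\gamma-1)$ of the distance to the vacuum.
\end{remark}

\begin{remark}
The theorems fail for dissipative solutions in the sense of \cite{BFH}, which allow a defect in the pressure. Any bounded density $\rho$, with $u=0$ and pressure defect $\|p(\rho)\|_\infty-p(\rho)$, is a stationary solution of that kind. So the results do not follow from weak compactness.
\end{remark}

\begin{remark}
The theorems are a priori statements, and we do not construct weak solutions. We also leave open H\"older continuity for $n\ge4\beta$, smoothness on $\{\rho_\infty>0\}$ when vacuum is present elsewhere, analyticity, and the corresponding problem in $\mathbb R^n$.
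\end{remark}

Several ingredients come from earlier work. The second time derivative of $W^2$ was used for smooth damped Euler flows by Carrillo, Choi and Tse \cite{CCT}. Testing a nonnegative stress against a convex potential is the idea behind Serre's compensated integrability \cite{Serre}. We also use Otto's gradient flow structure \cite{Otto}, Kuznetsov's doubling of variables \cite{Kuz}, and the relative energy method \cite{Daf,LT}. Transferring regularity from a limit equation scale by scale is familiar from homogenization \cite{AL}. What makes this possible here is that the relaxation length $\eps$ is smaller than the remaining diffusion length $\sqrt\sigma$ by a power of $\sigma$. The resulting gain can be iterated all the way to $T_*$.

Section 2 derives the second-order inequality and proves Theorem \ref{th1}. Section 3 compares the solution with porous medium flows and proves Theorem \ref{th2}. Section 4 develops the iteration that gives Theorem \ref{th3} and Corollary \ref{cor}. The known facts we use are stated in the Appendix.

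\section{Wasserstein distance method}

\subsection{A second-order inequality for weak solutions}

\begin{lemma}\label{key}
{\rm(i)} Let $\nu\in L^\gamma$ be a density and $y=\frac12W^2(\rho(t),\nu)$. Then $y$ is locally Lipschitz, $|y'|\le\sqrt{2yD}$ almost everywhere, and in the sense of distributions
\begin{equation}\label{key1}
(y+wy')'\le w\big(D+H(\nu)-H(\rho)\big).
\end{equation}
{\rm(ii)} Let $(\bar\rho,\bar u)$ be a smooth positive solution of mass $1$ on some time interval, and $y=\frac12W^2(\rho(t),\bar\rho(t))$. Then $y$ is locally Lipschitz, $|y'|\le\sqrt{2y\cD}+2Gy$ almost everywhere, and
\begin{equation}\label{key2}
(y+wy')'\le w\big(2\cD+(4G^2+Q)y-H(\rho|\bar\rho)\big).
\end{equation}
\end{lemma}
{\it\bfseries Proof.} We treat both cases together, putting $(\bar\rho,\bar u)=(\nu,0)$ in case (i). Write $\bar a=\partial_t\bar u+\bar u\cdot\nabla\bar u$.

{\it Step 1}: Mollification. For $\eta>0$ let
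\begin{gather*}
\rho_\eta=e^{\eta\Delta}\rho,\qquad \rho_\eta u_\eta=e^{\eta\Delta}(\rho u),\qquad P=e^{\eta\Delta}p(\rho),\\
R=e^{\eta\Delta}(\rho u\otimes u)-\rho_\eta u_\eta\otimes u_\eta .
\end{gather*}
Then $\rho_\eta$ is bounded below by a positive constant. Jensen's inequality gives $R\ge0$ and $P\ge p(\rho_\eta)$. The pair $(\rho_\eta,u_\eta)$ is smooth in $x$, is locally Lipschitz in $t$, and solves the continuity equation. Its acceleration $a=\partial_tu_\eta+u_\eta\cdot\nabla u_\eta$ satisfies
\begin{equation}\label{acc}
\rho_\eta(a+bu_\eta)=-\nabla\cdot R-\nabla P .
\end{equation}
In particular, $a$ is locally bounded in time with values in $C^1(\T)$.

{\it Step 2}: Differentiation of the distance. Let $y_\eta=\frac12W^2(\rho_\eta,\bar\rho)$. Fix $t$, and let $x\mapsto\bar x=x-\nabla\varphi(x)$ be the optimal map from $\rho_\eta(t)$ to $\bar\rho(t)$ given by Lemma \ref{OT}(a). Let $X$ and $\bar X$ be the flows of $u_\eta$ and $\bar u$, lifted to $\mathbb R^n$ and equal to the identity at time $t$. Transporting the optimal coupling gives
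\[
y_\eta(t')\le Y(t'):=\frac12\int|X(t',x)-\bar X(t',\bar x)|^2\rho_\eta(t,x)\,dx,
\]
with equality at $t'=t$. The second derivative of $Y$ is bounded, locally uniformly in $t$ and $t'$. Hence $y_\eta$ is locally semiconcave, and its distributional second derivative is bounded above by its pointwise one.

For almost every $t$, the function $y_\eta$ has a second-order expansion at $t$, and $t$ is a Lebesgue point of $a$ as a $C(\T)$-valued function. At such a time $y_\eta'=Y'$ and $y_\eta''\le Y''$. Therefore
\begin{align}
y_\eta'&=\int\nabla\varphi\cdot\big(u_\eta(x)-\bar u(\bar x)\big)\rho_\eta,\label{first}\\
y_\eta''+by_\eta'&\le\int|u_\eta(x)-\bar u(\bar x)|^2\rho_\eta+\int\nabla\varphi\cdot(a+bu_\eta)\rho_\eta
-\int\nabla\varphi\cdot(\bar a+b\bar u)(\bar x)\,\rho_\eta.\label{second}
\end{align}

{\it Step 3}: Estimate of the three terms. We have $\nabla^2\varphi\le I$ in the sense of measures. By \eqref{acc} and \eqref{tangent}, the second term in \eqref{second} is
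\[
\langle\nabla^2\varphi,R\rangle+\langle\Delta\varphi,P\rangle
\le\int\operatorname{tr}R+H(\bar\rho)-H(\rho_\eta)+n\int\big(P-p(\rho_\eta)\big).
\]
The last integral equals $(\gamma-1)(H(\rho)-H(\rho_\eta))$. It tends to zero as $\eta\to0$ because $\rho(t)\in L^\gamma$. Next,
\[
\cD_\eta:=\int\big(\rho_\eta|u_\eta-\bar u|^2+\operatorname{tr}R\big)
=D-2\int\rho_\eta u_\eta\cdot\bar u+\int\rho_\eta|\bar u|^2\longrightarrow\int\rho|u-\bar u|^2 .
\]
The first term in \eqref{second} plus $\int\operatorname{tr}R$ equals $D$ in case (i), and is at most $2\cD_\eta+4G^2y_\eta$ in case (ii).

The third term vanishes in case (i). In case (ii), $\bar a+b\bar u=-\nabla h'(\bar\rho)$. Taylor's formula for $h'(\bar\rho)$ between $\bar x$ and $x=\bar x+\nabla\varphi(x)$ bounds the third term by
\[
\int h'(\bar\rho)(\rho_\eta-\bar\rho)+Qy_\eta .
\]
Finally, \eqref{first} gives $|y_\eta'|\le\sqrt{2y_\eta\cD_\eta}+2Gy_\eta$.

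As $\eta\to0$, $y_\eta\to y$ uniformly, and the right-hand sides of these bounds converge pointwise and boundedly on compact time intervals. The lemma follows from the last identity in \eqref{clock}. $\hfill\Box$

\vskip2mm
In particular, $y+wy'$ agrees almost everywhere with a function of locally bounded variation. We may therefore integrate \eqref{key1} and \eqref{key2} between almost any two times, or use one-sided limits.

\subsection{Optimal freezing rates}

{\it\bfseries Proof of Theorem \ref{th1}.} By Lemma \ref{OT}(b),
\[
W(\rho(t'),\rho(t))\le\int_{t'}^t\sqrt D\le\Big(\sigma(t')\int_{t'}^tbD\Big)^{1/2}.
\]
So $\rho(t)$ converges in $W$, and weakly in $L^\gamma$, to a density $\rho_\infty$. We have $H(\rho_\infty)\le\liminf H(\rho(t))$. Put $e(t)=E(t)-H(\rho_\infty)$. For regular $t$, \eqref{energy} yields
\begin{equation}\label{basic}
\int_t^{T_*}bD\le e(t),\qquad W^2(\rho(t),\rho_\infty)\le\sigma(t)e(t).
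\end{equation}
Since $H(\rho_\infty)\ge H(1)$, the case $t=0$ proves the last assertion of the theorem.

{\it Step 1}: An almost monotone quantity. Let $I(t)=\int_t^{T_*}we$. We integrate \eqref{key1} with $\nu=\rho_\infty$ from $t$ to $T_*$. The terminal term vanishes, and $\int_t^{T_*}wD\le\eps(t)^2e(t)$. So for almost every $t$,
\[
I\le y+w|y'|+\tfrac32\eps^2e\le\tfrac12\sigma e+w\sqrt{\sigma eD}+\tfrac32\eps^2e .
\]
Put $\vartheta=s^{\beta-1/2}$, so that $\eps^2\lesssim\vartheta^2s$. By \eqref{clock} and Young's inequality,
\[
2I-se\le C\big(\vartheta se+w^2D/\vartheta\big).
\]
Since $w^3D\le\eps^4bD$, we obtain
\begin{equation}\label{mono}
\frac d{dt}\frac I{s^2}=\frac w{s^3}(2I-se)\le C\vartheta\frac{we}{s^2}+C\vartheta^3\frac{bD}s .
\end{equation}

Define $t_k$ by $s(t_k)=2^{-k}s(0)$, and let $a_k=I(t_k)/s(t_k)^2$. For $k\ge1$ there is a regular time in $(t_{k-1},t_k)$ at which $e\le4a_{k-1}s(t_k)$. By \eqref{energy} and \eqref{basic},
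\[
\sup_{t\ge t_k}e(t)\le4a_{k-1}s(t_k),\qquad\int_{t_k}^{T_*}bD\le4a_{k-1}s(t_k).
\]
Integrating \eqref{mono} over $(t_k,t_{k+1})$ gives
\[
a_{k+1}\le a_k+C2^{-k(\beta-1/2)}a_{k-1}.
\]
As $a_0+a_1\lesssim1$ and $\beta>\frac12$, the sequence $a_k$ is bounded. Hence, for all $t$,
\begin{equation}\label{step1}
e(t)\le C\sigma(t),\qquad \int_t^{T_*}bD\lesssim\sigma(t),\qquad W(\rho(t),\rho_\infty)\le\int_t^{T_*}\sqrt D\lesssim\sigma(t).
\end{equation}

{\it Step 2}: A slope bound. We claim that for every density $\nu\in L^\gamma$,
\begin{equation}\label{slope}
H(\rho_\infty)-H(\nu)\le CW(\rho_\infty,\nu).
\end{equation}
Integrating \eqref{key1} and using \eqref{step1}, we get for almost every $t$
\[
\int_t^{T_*}w\big(H(\rho)-H(\nu)\big)\le C\sigma W(\rho_\infty,\nu)+C\sigma^2+Cw\sqrt D+C\eps^2\sigma .
\]
Since $\int_t^{T_*}bD\lesssim\int_t^{T_*}\eps$, we can let $t\to T_*$ along times at which $D\lesssim\eps^2$. At these times $w\sqrt D\lesssim\eps^2=o(\sigma)$. Dividing by $s(t)$ and using the lower semicontinuity of $H$, we obtain \eqref{slope}.

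With $\nu=\rho(t)$, \eqref{slope} gives $H(\rho(t))\ge H(\rho_\infty)-C\sigma(t)$. Together with \eqref{step1}, this proves \eqref{rates}. It also shows that $\|\rho(t)\|_{L^\gamma}\to\|\rho_\infty\|_{L^\gamma}$, so the convergence in $L^\gamma$ is strong.

{\it Step 3}: Darcy's law. For a smooth vector field $\psi$, put $j=\int\rho u\cdot\psi$. We have $(wj)'=-j+w(j'+bj)$, so the momentum equation gives
\[
\int_t^{T_*}j=w(t)j(t)+\int_t^{T_*}w\int\big(\rho u\otimes u:\nabla\psi+p(\rho)\nabla\cdot\psi\big).
\]
Here $wj=O(\eps\sqrt\sigma)=o(\sigma)$, $D\to0$, and $p(\rho)\to p(\rho_\infty)$ in $L^1$. This proves the first limit in \eqref{darcy}. The second follows from the continuity equation.

By Cauchy's inequality,
\[
\Big|\int_t^{T_*}j\Big|^2\lesssim\sigma(t)\int_t^{T_*}\eps\int\rho|\psi|^2 .
\]
Hence $|\int p(\rho_\infty)\nabla\cdot\psi|\lesssim\|\psi\|_{L^2(\rho_\infty dx)}$, which is the stated bound on $\nabla p(\rho_\infty)$.

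If $\rho_\infty\not\equiv1$, there is a smooth $\zeta$ with $\int p(\rho_\infty)\Delta\zeta\ne0$. The inequality $|\int(\rho_\infty-\rho(t))\zeta|\le\|\nabla\zeta\|_\infty W(\rho(t),\rho_\infty)$ and \eqref{darcy} then give the lower bound for $W$. $\hfill\Box$

\section{H\"older continuity of the frozen state}

In this section the time variable is $\tau=-s(t)$, so that $d\tau=w\,dt$. We regard $\rho$, $D$ and $w$ as functions of $\tau$, and put $\rho=\rho_\infty$ at $\tau=0$. The comparison equation is the porous medium equation
\begin{equation}\label{pme}
\partial_\tau f=\Delta p(f).
\end{equation}

\subsection{Comparison with the porous medium flow}

\begin{proposition}\label{comp}
For every sufficiently small $r>0$ there is a smooth positive solution $f^r$ of \eqref{pme} on $\tau\ge-\frac34r^2$, of mass $1$, such that $H(f^r)\le H(\rho_\infty)+Cr^2$ and
\begin{equation}\label{close}
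W(\rho(\tau),f^r(\tau))\lesssim r^{2\beta+1}\qquad\text{for }-\tfrac34r^2\le\tau\le0 .
\end{equation}
\end{proposition}
{\it\bfseries Proof.} Let $d=r^{2\beta+1}$, and take $r$ so small that $d\le r^2/4$ and $r^2\le s(0)$. Put $v=\sqrt D/w$. By Lemma \ref{key}(i), the function $y=\frac12W^2(\rho(\tau),\nu)$ satisfies
\begin{equation}\label{evitau}
\partial_\tau(y+w^2y_\tau)\le D+H(\nu)-H(\rho),\qquad|y_\tau|\le\sqrt{2y}\,v .
\end{equation}
By \eqref{clock}, \eqref{rates} and \eqref{step1}, on $[-r^2,0)$ we have
\begin{equation}\label{sizes}
w^2v\lesssim d,\qquad\int_{-r^2}^0v\,d\tau\lesssim r^2,\qquad\int_{-r^2}^0(D+w^2v)\,d\tau\lesssim d^2 .
\end{equation}

By Fubini's theorem there is $\tau_0\in[-r^2,-\frac34r^2]$ with $\int_{\tau_0}^{\tau_0+d}v\,d\tau\lesssim d$. Hence
\[
W(\rho(\tau),\rho(\tau_0))\lesssim d\qquad\text{for }\tau\in J:=[\tau_0,\tau_0+d].
\]
Let $f=f^r$ solve \eqref{pme} with $f(\tau_0)=e^{\eta\Delta}\rho(\tau_0)$, where $\eta$ is so small that $W(f(\tau_0),\rho(\tau_0))\le d$. Then $H(f)\le H(\rho(\tau_0))\le H(\rho_\infty)+Cr^2$.

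{\it Step 1}: The initial displacement of $f$. Fix $\vartheta\in[0,d]$. Let $\nu=f(\tau_0+\vartheta)$ and $L=W(\nu,\rho(\tau_0))$. For $\tau\in J$, we integrate \eqref{evi} over $(\tau_0,\tau_0+\vartheta)$ with the test density $\rho(\tau)$. Since $H(f)$ is nonincreasing, this gives
\[
\tfrac12W^2(\nu,\rho(\tau))\le Cd^2+\vartheta\big(H(\rho(\tau))-H(\nu)\big).
\]
On the other hand, \eqref{evitau} and \eqref{sizes} give
\[
\int_J\big(H(\rho)-H(\nu)\big)d\tau\le Cd(L+d).
\]
Averaging the first inequality over $J$, we find $L^2\lesssim d^2+dL$. Thus $L\lesssim d$. Since \eqref{pme} is a contraction in $W$,
\begin{equation}\label{shift}
W(f(\tau+\vartheta),f(\tau))\lesssim d\qquad\text{for }\tau\ge\tau_0,\ 0\le\vartheta\le d .
\end{equation}

{\it Step 2}: Doubling the time variable. The function $Y(\tau,\tau')=\frac12W^2(\rho(\tau),f(\tau'))$ is locally Lipschitz for $\tau<0$. When we add \eqref{evitau} and \eqref{evi}, the energies cancel:
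\begin{equation}\label{double}
(\partial_\tau+\partial_{\tau'})Y+\partial_\tau(w^2Y_\tau)\le D(\tau).
\end{equation}
Let $\omega(\vartheta)=\frac2d\sin^2(\pi\vartheta/d)$ on $[0,d]$, and $\omega=0$ elsewhere. Then $\int\omega=1$ and $\int_0^d\omega'^2/\omega=4\pi^2/d^2$. Define
\[
\Phi(\tau)=\int Y\,\omega(\tau'-\tau)\,d\tau',\qquad\Psi(\tau)=\int w^2Y_\tau\,\omega(\tau'-\tau)\,d\tau'.
\]
We test \eqref{double} with $\zeta(\tau)\omega(\tau'-\tau)$, where $\zeta\ge0$, and use Cauchy's inequality. This gives
\[
\partial_\tau(\Phi+\Psi)\le D-\int w^2Y_\tau\,\omega'\,d\tau'\le D+\frac Cd\,w^2v\,\Phi^{1/2},
\qquad|\Psi|\lesssim d\,\Phi^{1/2}.
\]
The function $\Phi$ is continuous on $[\tau_0,0]$, and $\Phi(\tau_0)\lesssim d^2$ by Step 1. Integrating and using \eqref{sizes}, we obtain
\[
\max\Phi\lesssim d^2+d\,(\max\Phi)^{1/2}.
\]
Hence $\Phi\lesssim d^2$. For each $\tau$ there is then some $\vartheta\in[0,d]$ with $W(\rho(\tau),f(\tau+\vartheta))\lesssim d$. Now \eqref{shift} gives \eqref{close}. $\hfill\Box$

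\subsection{Transfer of regularity across scales}

An error of order one in the density, on a ball of radius $r$, corresponds to a distance of order $r^{1+n/2}$. The error in \eqref{close} is smaller than this precisely when $n<4\beta$.

\vskip2mm
{\it\bfseries Proof of Theorem \ref{th2}.} For large $k$ let
\[
r_k=2^{-k},\qquad f_k=f^{r_k},\qquad M_k=\|f_k(-r_k^2/2)\|_\infty\ge1 .
\]
By the maximum principle, $f_k\le M_k$ for $\tau\ge-r_k^2/2$. Put $\kappa=\frac{4\beta-n}{n+4}>0$ and $\ell_k=r_k^{1+\kappa}$, so that $\ell_k^{-1-n/2}r_k^{2\beta+1}=r_k^\kappa$. By \eqref{close} and Lemma \ref{OT}(c),
\begin{equation}\label{weak}
\|\chi_{\ell_k}*(f_{k+1}-f_k)(\tau)\|_\infty\lesssim r_k^\kappa\max\{M_k,M_{k+1}\}^{1/2}
\qquad\text{for }-r_k^2/8\le\tau\le0 .
\end{equation}

{\it Step 1}: A uniform upper bound. Let $g=f_{k+1}(-r_k^2/8)$, and let $x$ be a point where $g(x)=M_{k+1}$. By \eqref{AB}, $\Delta g^{\gamma-1}\ge-Cr_k^{-2}$. The mean value inequality and $M_{k+1}\ge1$ give
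\[
\chi_\ell*\big(1-(g/M_{k+1})^{\gamma-1}\big)(x)\le C\ell^2/r_k^2 .
\]
Since $1-z\le C_\gamma(1-z^{\gamma-1})$ on $[0,1]$, it follows that
\begin{equation}\label{mv}
M_{k+1}\big(1-C\ell^2/r_k^2\big)\le\chi_\ell*g(x).
\end{equation}
Taking for $\ell$ a small multiple of $r_k$ shows that $M_{k+1}\lesssim r_k^{-n}$. Taking $\ell=\ell_k$ and using \eqref{weak} shows that
\[
M_{k+1}\le(1+Cr_k^\kappa)M_k\qquad\text{for }k\ge k_0,
\]
where $k_0$ depends only on the permitted constants. Hence $M_k\lesssim1$ for $k\ge k_0$.

{\it Step 2}: Uniform convergence. After rescaling, Lemma \ref{PM}(c) gives $\alpha\in(0,1)$ such that
\begin{equation}\label{holder}
|f_k(\tau,x)-f_k(\tau',x')|\lesssim\Big(\frac{|x-x'|+|\tau-\tau'|^{1/2}}{r_k}\Big)^\alpha
\qquad\text{for }\tau,\tau'\in[-r_k^2/4,0].
\end{equation}
Combining this with \eqref{weak}, we get
\[
\|f_{k+1}(0)-f_k(0)\|_\infty\lesssim(\ell_k/r_k)^\alpha+r_k^\kappa\lesssim r_k^{\alpha\kappa}.
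\]
So $f_k(0)$ converges uniformly. By \eqref{close} its limit is $\rho_\infty$, and
\begin{equation}\label{unif}
\|\rho_\infty-f_k(0)\|_\infty\lesssim r_k^{\alpha\kappa}.
\end{equation}
If $\ell_{k+1}\le|x-x'|\le\ell_k$, then \eqref{holder} and \eqref{unif} give $|\rho_\infty(x)-\rho_\infty(x')|\lesssim r_k^{\alpha\kappa}$. The theorem follows with $\alpha_0=\alpha\kappa/(1+\kappa)$. $\hfill\Box$

\section{Iteration scheme: smoothness of the frozen state}

We now compare the weak solution with smooth solutions of \eqref{euler} itself, and return to the time variable $t$. At a sequence of times we add the low frequencies of the density error to the smooth solution. The error that remains has high frequency, so it decays before the next correction.

\subsection{Decay of the relative energy}

\begin{lemma}\label{smooth}
Let $t_1$ be regular. Let $(\bar\rho,\bar u)$ be a smooth positive solution of mass $1$ on $[t_1,t_2]$, with $\eps G\le\frac18$ and $\int_{t_1}^{t_2}(G+\eps Q)\le1$. Then $\cE(t)\lesssim\cE(t_1)$ on $[t_1,t_2]$, and
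\begin{equation}\label{gain}
\cE(t_2)\lesssim\frac{W^2(\rho(t_1),\bar\rho(t_1))+\eps(t_1)^2\cE(t_1)}{s(t_1)-s(t_2)} .
\end{equation}
The constants depend only on $n$ and $\gamma$.
\end{lemma}
{\it\bfseries Proof.} Test the momentum equation with $\bar u$ and the continuity equation with $h'(\bar\rho)-|\bar u|^2/2$, and combine the results with \eqref{energy}. This gives the relative energy inequality \cite{Daf,LT}
\[
\cE(t)+\int_{t'}^tb\cD\le\cE(t')-\int_{t'}^t\!\!\int\Big[\rho(u-\bar u)^{\otimes2}:\nabla\bar u+(\gamma-1)h(\rho|\bar\rho)\nabla\cdot\bar u\Big]
\]
for regular $t'$ with $t_1\le t'<t\le t_2$. Here $h(\rho|\bar\rho)$ is the integrand of $H(\rho|\bar\rho)$. By Gr\"onwall's inequality,
\begin{equation}\label{rel}
\cE(t)+\int_{t'}^tb\cD\lesssim\cE(t').
\end{equation}

Put $K=\eps(t_1)^2\cE(t_1)$ and $y=\frac12W^2(\rho,\bar\rho)$. By \eqref{rel}, $w^2\cD\lesssim K$ and $\int_{t_1}^{t_2}w\cD\lesssim K$. Lemma \ref{key}(ii) then gives $|wy'|\le\frac12y+CK$ and
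\[
\tfrac12y(t)+\int_{t_1}^twH(\rho|\bar\rho)\le\tfrac32y(t_1)+CK+\int_{t_1}^tw(4G^2+Q)y .
\]
Since $\int_{t_1}^{t_2}w(4G^2+Q)\le1$, Gr\"onwall's inequality yields $\int_{t_1}^{t_2}w\cE\lesssim y(t_1)+K$. By \eqref{rel}, $\cE(t_2)\lesssim\cE(t')$ for almost every $t'\in(t_1,t_2)$. Multiplying by $w(t')$ and integrating proves \eqref{gain}. $\hfill\Box$

\begin{lemma}[Correction of the low frequencies]\label{correct}
Let $0<m_0\le1\le M_0$. Let $\rho\in L^\gamma$ and $\bar\rho$ be densities with $m_0/2\le\bar\rho\le2M_0$. Suppose that $H(\rho|\bar\rho)\le\mathfrak e\le\ell^n$, where $\ell<\frac12$, and put $\delta=\chi_\ell*(\rho-\bar\rho)$. Then for every integer $N\ge0$,
\begin{equation}\label{delta}
\|\delta\|_\infty\lesssim\ell^{-n/2}\mathfrak e^{1/2},\qquad\|\delta\|_{H^N}\le C_N\ell^{-N}\mathfrak e^{1/2}.
\end{equation}
If also $\|\delta\|_\infty\le m_0/4$, then $\bar\rho+\delta$ is a density and
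\begin{equation}\label{new}
H(\rho|\bar\rho+\delta)\lesssim\mathfrak e,\qquad W^2(\rho,\bar\rho+\delta)\lesssim\ell^2\mathfrak e .
\end{equation}
The constants depend only on $n,\gamma,m_0,M_0$, and $C_N$ also on $N$.
\end{lemma}
{\it\bfseries Proof.} Uniformly for $z\ge0$ and $a\in[m_0/4,3M_0]$,
\begin{equation}\label{equiv}
h(z|a)\approx(z-a)^2(1+z)^{\gamma-2}.
\end{equation}
Write $\rho-\bar\rho=Z_1+Z_2$ with $Z_2=(\rho-4M_0)_+$. By \eqref{equiv},
\[
\|Z_1\|_{L^2}^2+\|Z_2\|_{L^1}\lesssim\mathfrak e .
\]
Young's convolution inequality and $\ell^{-n/2}\mathfrak e\le\mathfrak e^{1/2}$ give \eqref{delta}. Treating the sets $\{\rho\le4M_0\}$ and $\{\rho>4M_0\}$ separately in \eqref{equiv}, we get $H(\rho|\bar\rho+\delta)\lesssim\mathfrak e+\|\delta\|_{L^2}^2\lesssim\mathfrak e$.

Let $\tilde\rho=\min\{\rho,4M_0\}+\chi_\ell*Z_2$. Moving only the mass $Z_2$ shows that $W^2(\rho,\tilde\rho)\le\ell^2\|Z_2\|_{L^1}$. Also, $\tilde\rho-(\bar\rho+\delta)=Z_1-\chi_\ell*Z_1$, whose $\dot H^{-1}$ norm is at most $C\ell\|Z_1\|_{L^2}$. Lemma \ref{OT}(c) completes the proof of \eqref{new}. $\hfill\Box$

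\subsection{A regularity criterion}

\begin{proposition}\label{crit}
Let $0<m_0\le1\le M_0$ and $\theta\in(0,1]$, and let $N>\frac n2+2$ be an integer. There is $r_*>0$, depending only on these numbers and on $n,\gamma,b$, with the following property. Suppose that $r\le r_*$ and that $t_0$ is a regular time with $r^2/2\le s(t_0)\le r^2$. Suppose that a smooth density $\nu$ satisfies $m_0\le\nu\le M_0$ and
\begin{gather}
\|\nu\|_{H^N}\le r^{-N+\frac n2+\frac\theta2},\label{hyp1}\\
W^2(\rho(t_0),\nu)+\eps(t_0)^2\big(\tfrac12D(t_0)+H(\rho(t_0)|\nu)\big)\le r^{n+2+3\theta}.\label{hyp2}
\end{gather}
Then $\rho_\infty\in C^\infty(\T)$ and $\rho_\infty\ge m_0/2$.
\end{proposition}
{\it\bfseries Proof.} In this proof, constants depend on the same quantities as $r_*$. Put
\[
\kappa=\min\Big\{2\beta-1,\frac\theta{2N}\Big\},\qquad r_j=2^{-j}r,\qquad\ell_j=r_j^{1+\kappa},\qquad\Lambda=r^{-N+\frac n2+\frac\theta4}.
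\]
For $j\ge1$ choose regular times $t_j$ with $r_j^2/2\le s(t_j)\le r_j^2$. Then $\eps(t_j)\lesssim\ell_j$ and $s(t_j)-s(t_{j+1})\ge r_j^2/4$.

We construct a pair $(\bar\rho,\bar u)$ as follows. It equals $(\nu,0)$ at $t_0$, and it is a smooth solution on each interval $[t_j,t_{j+1}]$. At each $t_j$ with $j\ge1$, the velocity is unchanged and the density receives the correction
\[
\delta_j=\chi_{\ell_j}*\big(\rho(t_j)-\bar\rho(t_j-)\big).
\]
Let $\cE_j$ be the relative energy at time $t_j$, before the correction. We make the a priori assumption
\begin{equation}\label{apriori}
m_0/2\le\bar\rho\le2M_0,\qquad\|(c,\bar u)\|_{H^N}\le\Lambda,\qquad\eps G\le\tfrac18
\end{equation}
on an interval $[t_0,t)$. We shall improve it strictly, including at time $t$ after a possible correction. Local existence and continuation for \eqref{sym} \cite{Majda} then define $(\bar\rho,\bar u)$ on all of $[t_0,T_*)$.

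{\it Step 1}: Gradient estimates. The Gagliardo--Nirenberg inequality and \eqref{apriori} give
\[
Q+\|\nabla c\|_\infty^2\lesssim\Lambda^{2/(N-n/2)}\le r^{-2+\theta'},\qquad\theta':=\frac\theta{2N}.
\]
Along particle paths,
\[
(\partial_t+\bar u\cdot\nabla)\nabla\bar u+b\nabla\bar u=-(\nabla\bar u)^2-\nabla^2h'(\bar\rho).
\]
Hence $G'\le-\frac12bG+Q$. As $\eps$ is nonincreasing, $(\eps G)'\le-\frac12G+\eps Q$ in the sense of distributions. Now $G(t_0)=0$, $G$ is continuous at the times $t_j$, and $\sigma(t_0)\lesssim r^2$. Therefore
\begin{equation}\label{grad}
\eps G+\int_{t_0}^t\big(G+\eps Q+\eps\|\nabla c\|_\infty^2\big)\lesssim r^{\theta'}.
\end{equation}
In particular, Lemma \ref{smooth} applies between consecutive corrections if $r_*$ is small.

{\it Step 2}: Decay of the error. By \eqref{gain} and \eqref{hyp2}, $\cE_1\lesssim r^{n+3\theta}$. So the inequality
\begin{equation}\label{ind}
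\cE_j\le r_j^{n+2\theta}
\end{equation}
holds for $j=1$. If it holds for some $j$, then $\cE_j\le\ell_j^n$, and Lemma \ref{correct} gives $\|\delta_j\|_\infty\lesssim r_j^{\theta/2}$. By \eqref{new}, after the correction the relative energy is at most $C\cE_j$ and the squared distance is at most $C\ell_j^2\cE_j$. Hence \eqref{gain} yields
\begin{equation}\label{iter}
\cE_{j+1}\le Cr_j^{2\kappa}\cE_j .
\end{equation}

Take $r_*$ so small that $Cr_*^{2\kappa}\le2^{-4N-4}$. Then \eqref{ind} propagates, and $\ell_j^{-N}\cE_j^{1/2}$ decreases by at least a factor $2$ at each step. By \eqref{delta},
\begin{equation}\label{jumps}
\sum_j\|\delta_j\|_\infty\lesssim r^{\theta/2},\qquad
\sum_j\|\delta_j\|_{H^N}\lesssim\ell_1^{-N}r_1^{\frac n2+\theta}\lesssim r^{\theta/4}\Lambda ,
\end{equation}
where the sums run over $t_j\le t$.

{\it Step 3}: High-order energy estimates. For an integer $N'\ge N$ put $X=\|(c,\bar u)\|_{H^{N'}}$. The usual commutator estimates for \eqref{sym} give
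\[
(X^2)'+2b\|\bar u\|_{H^{N'}}^2\le C_{N'}\big(GX^2+\|\nabla c\|_\infty X\|\bar u\|_{H^{N'}}\big).
\]
Absorbing the last factor into the damping term, we obtain
\begin{equation}\label{high}
(X^2)'\le C_{N'}\big(G+\eps\|\nabla c\|_\infty^2\big)X^2 .
\end{equation}
At a correction time, Moser's composition and product estimates give
\begin{equation}\label{highjump}
X(t_j+)\le\big(1+C_{N'}\|\delta_j\|_\infty\big)X(t_j-)+C_{N'}\|\delta_j\|_{H^{N'}} .
\end{equation}

For $N'=N$, \eqref{hyp1} gives $X(t_0)\lesssim r^{\theta/4}\Lambda$. By \eqref{grad} and \eqref{jumps}, $X\lesssim r^{\theta/4}\Lambda$ up to time $t$. Between corrections, $|(\partial_t+\bar u\cdot\nabla)\log\bar\rho|\le nG$. So \eqref{grad} and \eqref{jumps} also give $\frac34m_0\le\bar\rho\le\frac32M_0$. For small $r_*$ these bounds and \eqref{grad} improve \eqref{apriori}, and the construction is global.

{\it Step 4}: Conclusion. By \eqref{iter}, $\cE_j=O(r_j^K)$ for every $K$. By \eqref{delta} and Lemma \ref{smooth}, for all $K$ and $N'$,
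\begin{equation}\label{rapid}
\cE(t)+\sum_{t_j>t}\|\delta_j\|_{H^{N'}}=O(\sigma(t)^K)\qquad\text{as }t\to T_* .
\end{equation}
Hence \eqref{grad}, \eqref{high} and \eqref{highjump} show that $(\bar\rho,\bar u)$ is bounded in every $H^{N'}$. By \eqref{equiv} and \eqref{rapid},
\begin{equation}\label{rapid2}
\|\rho(t)-\bar\rho(t)\|_{L^\gamma}=O(\sigma(t)^K)\qquad\text{for every }K.
\end{equation}
Thus $\bar\rho(t)\to\rho_\infty$ in $L^\gamma$, and by interpolation in every $H^{N'}$. $\hfill\Box$

\subsection{Closure of the argument}

{\it\bfseries Proof of Theorem \ref{th3}.} In case (ii), take $\nu=1$, $m_0=M_0=\theta=1$, and any integer $N>\frac n2+2$. Fix $r\le\min\{r_*,1\}$ with $r^2\le s(0)$. Then \eqref{hyp1} holds. At every time,
\[
\tfrac12D+H(\rho|1)=E-H(1)\le\delta_0,\qquad W^2(\rho,1)\lesssim\|\rho-1\|_{L^1}\lesssim\delta_0^{1/2}
\]
by \eqref{equiv}. So \eqref{hyp2} holds if $\delta_0$ is small.

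Consider case (i). Constants may now depend on the solution. Let $\theta=\min\{1,\frac{4\beta-n}6\}$. Choose $\kappa_1\in(0,1)$ small and then an integer $N>\frac n2+2$ large, so that
\begin{equation}\label{choice}
(4\beta+2)(1-\kappa_1)>n+2+3\theta,\qquad(2\beta+1)(1-\kappa_1)\ge2,\qquad\kappa_1N>\tfrac{n+\theta}2 .
\end{equation}
Let $f_k$ be as in Section 3, with $k$ large. Put $R=2^{-k}$ and define $r$ by $R=r^{1-\kappa_1}$. Choose a regular $t_0$ with $r^2/2\le s(t_0)\le r^2$, and let $\nu$ be the value of $f_k$ at $\tau=-s(t_0)$. We verify the hypotheses of Proposition \ref{crit}.

By \eqref{unif} and \eqref{holder}, there are positive constants $c_1,m_0,M_0$, independent of $k$, such that $m_0\le f_k\le M_0$ for $-c_1R^2\le\tau\le0$. Since $r\ll R$, Lemma \ref{PM}(c) gives $\|\nabla^i\nu\|_\infty\le C_iR^{-i}$ for all $i$. Thus $\|\nu\|_{H^N}\lesssim r^{-N+\kappa_1N}$, and \eqref{hyp1} holds for large $k$.

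By \eqref{close} and \eqref{choice},
\[
W(\rho(t_0),\nu)\lesssim d:=R^{2\beta+1}\le r^2 .
\]
Hence $W(\rho_\infty,\nu)\lesssim r^2$. By \eqref{rates} and \eqref{slope},
\begin{equation}\label{Hdiff}
\tfrac12D(t_0)+H(\rho(t_0))-H(\nu)\le Cr^2 .
\end{equation}

Next, \eqref{slope} and Proposition \ref{comp} show that $H(f_k)$ decreases by at most $CR^2$ between $\tau=-\frac34R^2$ and $\tau=-\frac12R^2$. Its rate of decrease $\int f_k|\nabla h'(f_k)|^2$ is nonincreasing, by Lemma \ref{PM}(a). Therefore $\int\nu|\nabla h'(\nu)|^2\lesssim1$. Taylor's formula along an optimal coupling of $\nu$ and $\rho(t_0)$ now gives
\[
\Big|\int h'(\nu)(\rho(t_0)-\nu)\Big|\lesssim d+R^{-2}d^2\lesssim r^2 .
\]
With \eqref{Hdiff}, this shows that $\frac12D(t_0)+H(\rho(t_0)|\nu)\lesssim r^2$. The left side of \eqref{hyp2} is therefore at most $C(R^{4\beta+2}+r^{4\beta+2})$, which is $o(r^{n+2+3\theta})$ by \eqref{choice}. Proposition \ref{crit} applies for large $k$. $\hfill\Box$

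\vskip2mm
{\it\bfseries Proof of Corollary \ref{cor}.} Here $\sigma=(1+t)^{1+\lambda}/(\mu|1+\lambda|)$ and $\beta=\lambda/(1+\lambda)$. The stated range of $n$ and $\lambda$ is exactly $n<4\beta$. So only \eqref{profile} remains to be proved.

The pair constructed in Proposition \ref{crit} is bounded in every Sobolev space. Its velocity is continuous in time and satisfies
\[
\partial_t\bar u+b\bar u=-\nabla h'(\bar\rho)-\bar u\cdot\nabla\bar u .
\]
Since $b'/b^2\to0$, the kernel $b(t)\exp(-\int_{t'}^tb)$ on $t_0<t'<t$ has total mass tending to $1$. Its mass on any bounded interval tends to $0$. Duhamel's formula first gives $\bar u\to0$, and then $b\bar u\to-\nabla h'(\rho_\infty)$, in every Sobolev space.

Between corrections we thus have $\partial_t\bar\rho=\eps\,(\Delta p(\rho_\infty)+o(1))$. Integrating from $t$ to $\infty$ and using \eqref{rapid}, we obtain
\[
\bar\rho(t)=\rho_\infty-\sigma(t)\big(\Delta p(\rho_\infty)+o(1)\big)
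\]
uniformly in $x$. As $\eps$ is a constant multiple of a power of $\sigma$, the errors in \eqref{rapid} and \eqref{rapid2} are negligible, and \eqref{profile} follows. $\hfill\Box$

\begin{appendices}
\section{Optimal transport and the porous medium equation}

We state here the known results used above.

\begin{lemma}\label{OT}
{\rm(a)} {\rm(\cite{McCann,CMS})} Let $f$ be a smooth positive density and $g\in L^\gamma$ a density. There is a periodic Lipschitz function $\varphi$, with $|x|^2/2-\varphi$ convex, such that $x\mapsto x-\nabla\varphi(x)$ pushes $f$ forward to $g$ and $W^2(f,g)=\int|\nabla\varphi|^2f$. Moreover,
\begin{equation}\label{tangent}
\langle\Delta\varphi,p(f)\rangle\le H(g)-H(f).
\end{equation}
{\rm(b)} {\rm(\cite[Chapter 8]{AGS})} A weakly continuous curve of densities that solves the continuity equation satisfies $W(\rho(t'),\rho(t))\le\int_{t'}^t\big(\int\rho|u|^2\big)^{1/2}$.

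{\rm(c)} {\rm(\cite{Loeper,Peyre})} For densities $f$ and $g$,
\begin{align*}
\|f-g\|_{\dot H^{-1}}&\le\max\{\|f\|_\infty,\|g\|_\infty\}^{1/2}\,W(f,g),\\
W(f,g)&\le2(\inf g)^{-1/2}\|f-g\|_{\dot H^{-1}}.
\end{align*}
\end{lemma}

Inequality \eqref{tangent} is McCann's displacement convexity, and we recall its short proof. Let $\nabla_a^2\varphi$ be the absolutely continuous part of the Hessian, and let $\Delta_a\varphi$ be its trace. The singular part of the Hessian is nonpositive. The Jacobian $J=\det(I-\nabla_a^2\varphi)$ satisfies $J\le\exp(-\Delta_a\varphi)$, so the change of variables formula gives
\[
H(g)=\int h(f)J^{1-\gamma}\ge H(f)+\int p(f)\Delta_a\varphi\ge H(f)+\langle\Delta\varphi,p(f)\rangle .
\]

\begin{lemma}\label{PM}
For every smooth positive initial density at time $\tau_0$, equation \eqref{pme} has a global smooth positive solution $f$. It obeys the maximum principle and has the following properties.

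{\rm(a)} {\rm(\cite{Otto,AGS})} For every density $\nu\in L^\gamma$,
\begin{equation}\label{evi}
\partial_\tau\tfrac12W^2(f(\tau),\nu)\le H(\nu)-H(f(\tau))\qquad\text{for a.e. }\tau .
\end{equation}
The distance between two solutions is nonincreasing. Also, $-\partial_\tau H(f)=\int f|\nabla h'(f)|^2$, and this quantity is nonincreasing.

{\rm(b)} {\rm(Aronson--B\'enilan \cite{AB}; see \cite{Vaz})} For $\tau>\tau_0$,
\begin{equation}\label{AB}
\Delta h'(f)\ge-\frac1{(\gamma-1+2/n)(\tau-\tau_0)} .
\end{equation}

{\rm(c)} {\rm(\cite{DF,LSU})} Let $f$ be any smooth solution of \eqref{pme} with $0<f\le M$ in $(-1,0]\times B_2$. Then its $C^{\alpha/2,\alpha}$ norm on $[-\frac12,0]\times B_1$ is at most $C$, where $\alpha\in(0,1)$ and $C$ depend only on $n,\gamma,M$. If in addition $f\ge m>0$, then each derivative of $f$ is bounded on the smaller cylinder by a constant depending only on its order and on $n,\gamma,m,M$.
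\end{lemma}

Part (c) is applied to $f(r^2\tau,rx)$, which is again a solution of \eqref{pme}.
\end{appendices}

\end{document}
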